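\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\lowerbd}{L^*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{A Short Proof of the Optimal Tradeoff\\ for Oblivious Reconfigurable Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblivious reconfigurable network fixes both its time-varying links and its
routing paths without knowing the traffic. Amir, Wilson, Shrivastav,
Weatherspoon, Kleinberg, and Agarwal determined, up to a constant factor, the
least latency at which such a network can guarantee a given throughput. We give
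a short, elementary proof of their theorem, with explicit absolute constants.
The original upper bound uses two network designs, one of them built from
Vandermonde matrices over a finite field. We replace both by a single design
that routes along the base-$n$ digits of a number, with a smaller range for the
leading digit. The original lower bound passes through five linear programs. We
obtain it by adding up one capacity constraint for each link.
\end{abstract}

\section{Introduction}

In a reconfigurable network, each of $N$ nodes has one outgoing and one incoming
link, and the links are rearranged in every timeslot. When traffic changes too
quickly to be tracked, it is natural to choose the sequence of links and the
routing paths in advance. The result is an \emph{oblivious reconfigurable network
(ORN)}.

Two goals compete in the design of an ORN. High throughput calls for paths with
few hops, since each hop consumes capacity. Low latency calls for paths with many
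hops, since a direct link may be a long time coming. Amir et al.~\cite{AWS22}
found the optimal tradeoff. It is a scalloped curve, with a cusp wherever the
inverse throughput is an even integer. An easy design attains the cusps. Their
proof for the steep portions of the curve, just before each cusp, needs a second
and much more intricate design. This suggests a question.
\begin{quotation}
\noindent\emph{Can one elementary design attain the entire curve, and can its
optimality be seen by direct counting?}
\end{quotation}
We answer both parts affirmatively.

\subsection{The Model and Results}

We work in the model of~\cite{AWS22}, which Section~\ref{sec:definitions} recalls.
Informally, a design guarantees throughput $r$ if no link is overloaded as long as
each node is the source, and the destination, of at most $r$ units of new traffic
per timeslot. Its maximum latency is the longest duration of a routing path.

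\begin{thm}\label{thm:main}
Let $r\in(0,\frac12]$. Write $\frac1{2r}=h+1-\eps$ with $h$ a positive integer
and $\eps\in(0,1]$, and put
\[
  \lowerbd(r,N)=h\left(N^{1/(h+1)}+(\eps N)^{1/h}\right).
\]
\begin{enumerate}
\item[(a)] For every $N>1$, every $N$-node ORN design that guarantees throughput
$r$ has maximum latency at least
$\frac1{22}\min\bigl\{1,\frac{\log_2N}{h}\bigr\}\,\lowerbd(r,N)$.
\item[(b)] For every $N\in\{2^h,2^{2h},2^{3h},\dots\}$, some $N$-node ORN design
guarantees throughput $r$ and has maximum latency at most $8\,\lowerbd(r,N)$.
\end{enumerate}
\end{thm}

This is Theorem~1 of~\cite{AWS22} with its constants made explicit. The minimum
in~(a) equals $1$ once $N\ge2^h$, and is always at least $1/h$, a constant for
fixed $r$. It cannot be dropped: two nodes permanently linked to each other
achieve latency $1$ for every $r$, whereas $\lowerbd(r,2)\ge h$.

The difficulty in~(b) is to make the constant independent of $r$, since otherwise
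it could absorb the factor $\eps^{1/h}$. The proof in~\cite{AWS22} achieves this
for $N$ sufficiently large in terms of $h$ and $\eps$. In~(b), the same network
sizes work for every $\eps$.

\subsection{Techniques}

For the upper bound, the starting point is the Elementary Basis Scheme (EBS)
of~\cite{AWS22}. It gives each node an address of $h$ digits, each with $n$
possible values, and devotes one timeslot to each way of changing one digit.
Traffic goes to a random intermediate node and then to its destination. Each half
of the journey corrects the digits one at a time, so it takes at most $h$ hops.

To reach the rest of the curve, each half should take $h+1-\eps$ hops on average.
The Vandermonde Bases Scheme (VBS) of~\cite{AWS22} does so by cycling through many
bases of $\mathbb{F}_n^{h+1}$ and saving a hop whenever the required displacement
is spanned by $h$ upcoming basis vectors. Its analysis balances two kinds of paths
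using inclusion--exclusion over affine subspaces.

We save the hop in a different way: \emph{we add one more digit, with only
$m\approx1/\eps$ possible values}. With probability $1/m$ this digit is already
correct and costs nothing. Each way of changing it is needed $n/m$ times as often
as a change to an ordinary digit, so we schedule it $n/m$ times. All links are then
equally likely to be used. There are $N=mn^h$ nodes, the latency is $O(hn)$, and
the two terms of $\lowerbd$ come from the two constraints on $m$:
\[
  m\le n\iff n\ge N^{1/(h+1)},
  \qquad\qquad
  m\le1/\eps\iff n\ge(\eps N)^{1/h}.
\]

For the lower bound, we test each link against one demand, in which the nodes
shortly upstream of the link send to everyone and the nodes shortly downstream
receive from everyone. Adding the resulting capacity constraints gives the bound.
These demands are essentially the dual solution of~\cite{AWS22}, where it is also
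remarked that dual variables can be read as demands. For this half of the theorem,
our contribution is to use them directly, without the linear programs and with a
much shorter calculation.

\subsection{Related work}

{\bf Latency and throughput of ORNs:}
The closest work is~\cite{AWS22}, and we know of no later proof that simplifies
it. Wilson et al.~\cite{WAS23} extend EBS and VBS to all sufficiently large $N$
when $\eps\ne1$. Appendix~\ref{app:all-n} derives such an extension from our design
in a few lines. A subsequent paper~\cite{WAS24} improves the tradeoff when
throughput is required only with high probability, and again proves its lower
bound by duality. Baral et al.~\cite{BKM26} use cyclic shifts, as we do, together
with Fourier analysis, to build schedules that are nearly optimal for many values
of $h$ at once. Their latency benchmark is $hN^{1/h}$, which does not capture the
steep portions of the curve. They also note the bound of $\log_2N$ on latency that
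we use for small $N$.

\medskip\noindent
{\bf Valiant load balancing:}
Routing through a random intermediate node is due to Valiant and
Brebner~\cite{VB81,Val82}. That its factor of two can be unavoidable was shown, in
other models, by Valiant~\cite{Val83} and by Keslassy et al.~\cite{KCML05}.

\medskip\noindent
{\bf Unequal digits and unequal bandwidth:}
Neither ingredient of our design is new by itself. Mixed-radix addresses appear in
the generalized hypercubes of Bhuyan and Agrawal~\cite{BA84}. Giving some links a
larger share of the timeslots is a familiar device, used for instance to adapt a
schedule to clustered traffic~\cite{SAW24}. To our knowledge, it has not been
observed that together they attain the optimal oblivious tradeoff.

\section{Definitions}\label{sec:definitions}

The following definitions are those of~\cite{AWS22}, with unit flows written as
random paths.

\begin{dfn}
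A \emph{connection schedule} with period $T$ is a sequence $(\pi_t)_{t\in\Z}$ of
permutations of $[N]$ satisfying $\pi_{t+T}=\pi_t$. Its \emph{virtual topology} has
vertex set $[N]\times\Z$. Two edges leave each vertex $(i,t)$ in timeslot $t$: a
\emph{virtual edge} to $(i,t+1)$ and a \emph{physical edge} to $(\pi_t(i),t+1)$. The
\emph{latency} of a path is its number of edges, and its \emph{hops} are its
physical edges.
\end{dfn}

\begin{dfn}
An \emph{oblivious routing scheme} specifies, for all $a,b\in[N]$ and $t\in\Z$, a
random path $P_{a,b,t}$ from $(a,t)$ to $\{b\}\times\Z$. The distribution of
$P_{a,b,t+T}$ is that of $P_{a,b,t}$ delayed by $T$. Paths of positive probability
are \emph{routing paths}, and the \emph{maximum latency} is the supremum of their
latencies. An \emph{ORN design} is a schedule together with such a scheme.
\end{dfn}

\begin{dfn}
A \emph{demand of rate $r$} is a function $D(t,a,b)\ge0$ such that every row and
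column of every matrix $D(t,\cdot,\cdot)$ has sum at most $r$. A design
\emph{guarantees throughput $r$} if, for every such $D$ and every physical edge $e$,
the \emph{load}
\[
  \sum_{t,a,b}D(t,a,b)\,\Pr[e\in P_{a,b,t}]
\]
is at most $1$.
\end{dfn}

Because each $\pi_t$ is a permutation, a path can be traced backward as well as
forward. Both halves of the proof rely on this.

\begin{obs}\label{obs:trace}
Fix a time interval and a subset of its timeslots. Each vertex in the interval lies
on exactly one path that spans the interval and hops in precisely those timeslots.
\end{obs}

\section{Lower Bound}\label{sec:lower}

Fix an $N$-node design that guarantees throughput $r$ and has maximum latency
$L<\infty$. Let
\[
  M_k=\sum_{i=0}^k\binom Li .
\]
If $M_k$ is much smaller than $N$, most routing paths have at least $k+1$ hops. We
will charge each such path for its first $k+1$ hops and again for its last $k+1$
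hops, even when these overlap. This limits the throughput to about
$\frac1{2(k+1)}$.

\subsection{Proof of the Lower Bound}

\begin{lem}\label{lem:count}
Fix a vertex $v$, and consider paths with latency at most $L$ and at most $k$ hops.
Those that start at $v$ end at no more than $M_k$ different nodes. Those that end at
$v$ start at no more than $M_k$ different nodes.
\end{lem}

\begin{proof}
Add virtual edges at the end away from $v$ until the latency is exactly $L$. By
Observation~\ref{obs:trace}, the path is now determined by a set of at most $k$ out
of $L$ timeslots.
\end{proof}

\begin{lem}\label{lem:key}
For every integer $k\ge0$, we have $\;2r(k+1)(N-M_k)\le N+M_k$.
\end{lem}

\begin{proof}
For a physical edge $e$, let $A_e$ be the set of source nodes of routing paths that
have $e$ among their first $k+1$ hops. Let $B_e$ be the set of destination nodes of
routing paths that have $e$ among their last $k+1$ hops. Lemma~\ref{lem:count},
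applied at the two endpoints of $e$, gives $|A_e|,|B_e|\le M_k$. Hence the matrix
\[
  w_e(a,b)=\ind{a\in A_e}+\ind{b\in B_e}
\]
has row and column sums at most $N+M_k$, and $D(t,a,b)=\frac r{N+M_k}w_e(a,b)$ is a
demand of rate $r$. Its load on $e$ is at most $1$, that is,
\[
  \sum_{t\in\Z}\sum_{a,b}w_e(a,b)\Pr[e\in P_{a,b,t}]\le\frac{N+M_k}r .
\]
Sum this over the $NT$ physical edges of one period. Delaying both $e$ and $t$ by
$T$ does not change a summand, so we may instead confine $t$ to one period and let
$e$ range over all physical edges:
\[
  \sum_{t=0}^{T-1}\sum_{a,b}
  \mathbb{E}\Biggl[\,\sum_{\text{hops $e$ of }P_{a,b,t}}w_e(a,b)\Biggr]
  \le NT\cdot\frac{N+M_k}r .
\]
For each $(a,t)$, Lemma~\ref{lem:count} gives at least $N-M_k$ destinations $b$ such
that $P_{a,b,t}$ always has at least $k+1$ hops. The first $k+1$ of these hops have
$a\in A_e$, and the last $k+1$ have $b\in B_e$. So the left side is at least
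$NT\,(N-M_k)\cdot2(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Every node is reachable from a given vertex within $L$ timeslots, so
$N\le M_L=2^L$ by Lemma~\ref{lem:count}. If $N\le2^h$, then $\lowerbd(r,N)\le4h$, and
the claim follows from $L\ge\log_2N$.

Otherwise $L\ge h+1$. Let $k\in\{h,h+1\}$, so that $1\le k\le L$ and
$\frac1{2r}<k+1$. Rearranging Lemma~\ref{lem:key} and using $2k+2\le4^k$ gives
\[
  M_k\ \ge\ \frac{k+1-\frac1{2r}}{k+1+\frac1{2r}}\,N\ \ge\ \frac{(k-h+\eps)N}{4^k}.
\]
On the other hand, $(k/L)^kM_k\le(1+k/L)^L\le\exp(k)$. Since $4\exp(1)<11$, it
follows that
\[
  L\ \ge\ \frac k{11}\bigl((k-h+\eps)N\bigr)^{1/k}.
\]
For $k=h$ this says $L\ge\frac h{11}(\eps N)^{1/h}$. For $k=h+1$ it implies
$L\ge\frac h{11}N^{1/(h+1)}$. The average of these two bounds is
$\frac1{22}\lowerbd(r,N)$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

We define one family of designs, the \emph{Short Digit Scheme} (SDS), compute its
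latency and throughput, and then choose its parameters.

\subsection{Short Digit Scheme}

The parameters are positive integers $h,n,m,N$ such that $n\ge2$, $m$ divides $n$,
and $N\le mn^h$. Theorem~\ref{thm:main} needs only the case $N=mn^h$.

\paragraph{Connection Schedule:}
The nodes are the residues modulo $N$. Each timeslot $t$ has a \emph{shift} $s_t$,
and $\pi_t(a)=a+s_t$. One period consists of phases $0,1,\dots,h$:
\begin{itemize}
\item phase $i<h$ uses the shifts $n^i,2n^i,\dots,(n-1)n^i$, once each;
\item phase $h$ uses the shifts $n^h,2n^h,\dots,(m-1)n^h$, each $n/m$ times.
\end{itemize}
Figure~\ref{fig:sds} shows an example. The period is
\begin{equation}\label{eq:period}
  T=h(n-1)+(m-1)\frac nm\ <\ n\Bigl(h+1-\frac1m\Bigr).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tabular}{l|ccc|ccc|cc}
Phase & \multicolumn{3}{c|}{0} & \multicolumn{3}{c|}{1} & \multicolumn{2}{c}{2}\\
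\hline
Timeslot & 0&1&2&3&4&5&6&7\\
Shift & 1&2&3&4&8&12&16&16
\end{tabular}
\caption{SDS with $h=2$, $n=4$, $m=2$, $N=32$. To advance by $27=3+8+16$, hop in
timeslots $2$ and $4$ and in a random one of $6$ and $7$. A uniformly random
displacement uses each timeslot with probability $\frac14$.}
\label{fig:sds}
\end{figure}

\paragraph{Oblivious Routing Scheme:}
Write a residue $x\in\{0,\dots,N-1\}$ in base $n$ as $x=\sum_{i=0}^hx_in^i$, so that
$x_h<m$. For each nonzero digit $x_i$, select the timeslot of phase $i$ with shift
$x_in^i$, choosing uniformly among the $n/m$ copies when $i=h$. Let
$S(x)\subseteq\{0,\dots,T-1\}$ be the set of selected timeslots. Their shifts sum
to $x$.

A \emph{semi-path} with \emph{hop set} $S$ lasts $T$ timeslots and hops in those
whose residue modulo $T$ lies in $S$. Any $T$ consecutive timeslots contain each
residue once, so the semi-path from $(a,t)$ with hop set $S(x)$ ends at $(a+x,t+T)$.

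To form $P_{a,b,t}$, pick a node $c$ uniformly at random. Follow the semi-path with
hop set $S(c-a)$ from $(a,t)$ to $(c,t+T)$, and then the one with hop set $S(b-c)$
to $(b,t+2T)$.

\subsection{Latency-Throughput Tradeoff of SDS}

\begin{prop}\label{prop:sds}
SDS has maximum latency less than $2(h+1)n$, and it guarantees every throughput
\[
  r\ \le\ \frac N{mn^h}\cdot\frac1{2(h+1-1/m)} .
\]
\end{prop}

\begin{proof}
Every routing path has latency $2T$, so the first claim follows
from~\eqref{eq:period}.

Let $S=S(x)$ for a uniformly random $x$. We claim that each timeslot lies in $S$
with probability at most $p=mn^{h-1}/N$. For $i<h$, at most $mn^{h-1}$ values of $x$
have a prescribed digit $x_i$. At most $n^h$ values have a prescribed digit $x_h$,
and a given copy of its shift is then selected with probability $m/n$. This proves
the claim. For all $a$ and $b$, each of $c-a$ and $b-c$ is uniform, so each
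semi-path of $P_{a,b,t}$ has a hop set distributed as $S$.

Now fix a demand $D$ of rate $r$ and a physical edge $e$, in timeslot $\tau$. The
first semi-path of $P_{a,b,t}$ spans timeslot $\tau$ for exactly $T$ values of $t$.
Fix one of them. The probability $q_a$ that this semi-path contains $e$ does not
depend on $b$. By Observation~\ref{obs:trace}, each outcome of $S$ that contains
$\tau\bmod T$ leads exactly one source $a$ through $e$, and the other outcomes lead
none. Hence $\sum_aq_a\le p$, and the bound on row sums gives
\[
  \sum_{a,b}D(t,a,b)\,q_a\ \le\ r\sum_aq_a\ \le\ rp .
\]
So first semi-paths put load at most $Trp$ on $e$.

The second semi-path is determined by its hop set and its last vertex $(b,t+2T)$.
The same argument therefore applies to it, with destinations in place of sources
and column sums in place of row sums. By~\eqref{eq:period}, the total load on $e$
is at most
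\[
  2Trp\ \le\ 2r\Bigl(h+1-\frac1m\Bigr)\frac{mn^h}N\ \le\ 1.\qedhere
\]
\end{proof}

\subsection{Tightness of the Upper Bound}\label{sec:tight}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\lambda=\max\{N^{1/(h+1)},(\eps N)^{1/h}\}>1$, and let $n$ be the power of two
with $\lambda\le n<2\lambda$. Since $N^{1/h}$ is a power of two and is at least
$\lambda$, we have $n\le N^{1/h}$. So $m=N/n^h$ is an integer and a power of two.

From $n^{h+1}\ge N$ we get $m\le n$, and hence $m$ divides $n$. From $n^h\ge\eps N$ we
get $1/m\ge\eps$. By Proposition~\ref{prop:sds}, SDS with these parameters guarantees
throughput $\frac1{2(h+1-\eps)}=r$. Its maximum latency is less than
$2(h+1)n\le8h\lambda\le8\,\lowerbd(r,N)$.
\end{proof}

\section{Conclusion and Open Questions}

The optimal tradeoff for ORNs follows from one double count and one design. In
that design, each scallop of the curve is traced by letting the range of the
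leading digit grow from $1$ to $n$. At the cusp the digit is full, and a new one
begins. The appendices, which Theorem~\ref{thm:main} does not need, carry the proof
over to other network sizes and to higher degree.

Our argument leaves two questions unanswered. What is the best leading constant in
the latency, for fixed $r$ as $N\to\infty$? And is there an equally simple design
that is optimal for every $N$ and $r$, including $\eps=1$, where the throughput
leaves very little room for rounding?

\appendix

\section{All sufficiently large network sizes}\label{app:all-n}

The following extension was first obtained in~\cite{WAS23}, up to the value of the
constant.

\begin{cor}
Fix $r\in(0,\frac12]$ with $\eps<1$. For every sufficiently large $N$, some $N$-node
ORN design guarantees throughput $r$ and has maximum latency at most
$9\,\lowerbd(r,N)$.
\end{cor}

\begin{proof}
Let $m$ be the largest integer strictly below $1/\eps$, so that $\eps<1/m\le2\eps$.
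Let $n$ be the least positive multiple of $m$ with $mn^h\ge N$. As $N\to\infty$ we
have $N/(mn^h)\to1$, so the throughput bound in Proposition~\ref{prop:sds} tends to
$\frac1{2(h+1-1/m)}>r$. The latency is less than
$2(h+1)n\le(4+o(1))\,h\,(2\eps N)^{1/h}\le(8+o(1))\,\lowerbd(r,N)$.
\end{proof}

\section{Degree $d>1$}

Amir et al.~\cite{AWS22} also treat networks of degree $d$. There each timeslot
offers $d$ permutations, a path still crosses one edge per timeslot, and demands may
have row and column sums up to $dr$. For $d\le N^{1/(h+1)}$ the optimal latency
becomes $\Theta(\lowerbd(r,N)/d)$. Our proof gives this as well.

\paragraph{Lower bound.}
A path from or to a given vertex is now determined by the (timeslot, permutation)
pairs of its hops. So Lemma~\ref{lem:count} holds with
$M_k=\sum_{i\le k}\binom{dL}i$, and $N\le2^{dL}$. In Lemma~\ref{lem:key}, the demand
and the number of physical edges per period are both multiplied by $d$, and these
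factors cancel. Thus the bound of Theorem~\ref{thm:main}(a) holds for $dL$.

\paragraph{Upper bound.}
Take the design of Section~\ref{sec:tight}, in which $n\ge N^{1/(h+1)}\ge d$.
Following~\cite{AWS22}, we space out the hops and then merge timeslots.

Greedily color the nonempty phases with five colors so that distinct phases at
cyclic distance at most two have different colors. Replace each semi-path by five
passes of $T$ timeslots, each followed by a wait of $n$ timeslots, and make the hops
of color $i$ during pass $i$. Every nonempty phase has length at least $n/2$, so any
two hops of a routing path are now at least $n\ge d$ timeslots apart. A given edge is
still available to first semi-paths for only $T$ starting times, and likewise to
second semi-paths. The load bound of Proposition~\ref{prop:sds} is therefore
unchanged.

Now merge timeslots $dt,\dots,dt+d-1$ into a single timeslot $t$ of degree $d$, and
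route traffic that arrives at $t$ as though it arrived at a uniformly random one of
these $d$ timeslots. This turns row and column sums of $dr$ into sums of $r$, so no
edge is overloaded. No path hops twice in a merged timeslot, and the latency is at
most $10(T+n)/d+2=O(\lowerbd(r,N)/d)$.

\end{document}
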